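# The Berger–Wang formula beyond compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman and Turovskii proved that the joint spectral radius of a precompact set of operators is the maximum of its Berger–Wang radius and its joint spectral radius modulo the compact operators. We strengthen this in two directions. First, we extend the formula to all bounded sets, using the Kuratowski measure of noncompactness. Second, for precompact sets we replace the compact operators by the larger ideal of finitely strictly singular operators. We then show that the formula fails modulo the strictly singular operators. The counterexample rests on a radical Banach algebra with two generators of joint spectral radius one.

## 1. Introduction

Spaces are complex, sets of operators are nonempty, and $B=B_X$ is the closed unit ball of a Banach space $X$. For a bounded set $M\subset\mathcal B(X)$, let $M^n$ be the set of products of $n$ members of $M$, and let $\|M\|=\sup_{T\in M}\|T\|$. Put
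$$
\rho(M)=\lim_n\|M^n\|^{1/n},\qquad r_n(M)=\sup_{T\in M^n}\rho(T)^{1/n},\qquad r(M)=\limsup_n r_n(M)=\sup_n r_n(M).
$$
Let $\|T\|_\chi$ be the Hausdorff measure of noncompactness of $TB$. Let $\|T\|_e$ and $\|T\|_f$ be the distances from $T$ to the compact and to the finite-rank operators. Using these submultiplicative seminorms in the definition of $\rho$ gives radii $\rho_\chi\le\rho_e\le\rho_f\le\rho$.

### Known results

Berger and Wang [2] proved that $\rho(M)=r(M)$ for bounded sets of matrices. Shulman and Turovskii [17, 18] proved that
$$
\rho(M)=\max\{r(M),\rho_\chi(M)\}\qquad\text{for every norm-precompact }M\subset\mathcal B(X). \tag{ST}
$$
Morris [12] gave an ergodic proof and showed that $\rho_\chi=\rho_e=\rho_f$ on precompact sets.

For precompact subsets of a Banach algebra, the formula
$$
\rho(M)=\max\{r(M),\rho(M/J)\} \tag{1}
$$
is known when the closed ideal $J$ is hypocompact, or is commutative modulo its compactly quasinilpotent radical, or is a transfinite extension of such ideals [18, 9]. Here an algebra is *compactly* (or *finitely*) *quasinilpotent* if $\rho$ vanishes on its precompact (or finite) subsets. The equality $\rho=r$ also holds for precompact subsets of GCR C\*-algebras [19].

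If (1) held for the Jacobson radical, every radical Banach algebra would be finitely quasinilpotent. Whether the latter is true, and whether projective tensor products of radical Banach algebras are radical, are problems discussed in [16]. To my knowledge they have remained open.

For bounded sets, (ST) is false. The equality $\rho=r$ was proved in [1] for triangularizable *collectively compact* sets, meaning that $MB=\{Tx:T\in M,\ x\in B\}$ is precompact. It was announced for all collectively compact sets in [11]. For matrices there are finite-length versions of the Berger–Wang formula, with constants depending on the dimension [3, 4].

### New results

Let $\alpha(E)$ be the Kuratowski measure of a bounded set $E$: the infimum of those $\theta$ for which $E$ has a finite cover by sets of diameter at most $\theta$. Put
$$
\rho_\alpha(M)=\inf_n\alpha(M^nB)^{1/n}.
$$

**Theorem A.**

(i) *For every bounded $M\subset\mathcal B(X)$,*
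$$
\rho(M)=\max\{r(M),\rho_\alpha(M)\}.
$$
*In particular, $\rho(M)\le\max\{r(M),\alpha(MB)\}$.*

(ii) *For every $N\in\mathbb N$ and $\varepsilon>0$ there is $L=L(N,\varepsilon)$ with the following property. If $X$ is any Banach space, $\|M\|\le1$, and $MB$ is covered by $N$ sets of diameter at most $\theta$, then*
$$
\rho(M)\le\varepsilon+\max\{\theta,r_1(M),\dots,r_L(M)\}.
$$

For precompact $M$, the number $\alpha(M^nB)$ lies between $\sup_{T\in M^n}\|T\|_\chi$ and twice that supremum. Hence $\rho_\alpha(M)=\rho_\chi(M)$, and Theorem A contains (ST). The collectively compact case is $\alpha(MB)=0$.

The coefficient of $\alpha(MB)$ in (i) is optimal. The operators $x\mapsto x_ne_{n+1}$ on $\ell^\infty$ form a set with $r=\rho_\chi=0$ and $\rho=\alpha(MB)=1$.

For the second result, recall the approximation and Bernstein numbers
$$
a_k(T)=\inf_{\operatorname{rank}F<k}\|T-F\|,\qquad b_m(T)=\sup_{\dim E=m}\ \inf_{x\in E,\ \|x\|=1}\|Tx\|,
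$$
where an empty supremum is zero. Put $b(T)=\lim_m b_m(T)$. The operators with $b(T)=0$ are called *finitely strictly singular*. They form a closed ideal $\mathcal{FS}(X)$ with
$$
\mathcal K(X)\subset\mathcal{FS}(X)\subset\mathcal S(X).
$$
Here $\mathcal S(X)$ is the ideal of *strictly singular* operators, those bounded below on no infinite-dimensional subspace. A finitely strictly singular operator can fail to have a nontrivial invariant subspace [5], so it need not have a compact power.

**Theorem B.**

(i) *For every $m\in\mathbb N$ and $\varepsilon>0$ there is $k=k(m,\varepsilon)$ such that, for all $n$ and all operators $T_1,\dots,T_n$ on any Banach space,*
$$
a_k(T_n\cdots T_1)\le 2k\prod_{i=1}^n\bigl(b_m(T_i)+\varepsilon\|T_i\|\bigr).
$$

(ii) *Let $M\subset\mathcal B(X)$ be precompact, and put $\rho_b(M)=\inf_n\sup_{T\in M^n}b(T)^{1/n}$. Then*
$$
\rho_b(M)=\rho(M/\mathcal{FS}(X))=\rho_f(M),\qquad \rho(M)=\max\{r(M),\rho_b(M)\}.
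$$

Thus (1) holds for $J=\mathcal{FS}(X)$, and Morris's equalities extend to the a priori smaller radius $\rho_b$. The two theorems combine as follows.

**Corollary.** *If $M\subset P+Q$, where $P$ is a precompact set of finitely strictly singular operators and $Q$ is collectively compact, then $\rho(M)=r(M)$.*

The word "finitely" cannot be removed.

**Theorem C.** *There are a separable Banach space $X$ and operators $S,T\in\mathcal B(X)$ such that:*

1. *the norm-closed algebra $A$ generated by $S,T$ consists of strictly singular quasinilpotent operators;*
2. *$r(\{S,T\})=0$ and $\rho(\{S,T\})=1$;*
3. *the projective tensor product of $A$ with its complex conjugate algebra is not radical.*

So (1) fails for $J=\mathcal S(X)$ and for the Jacobson radical. Both problems on radical algebras mentioned above have negative answers.

### Tools and credit

We use (ST) as a known theorem. We also use two standard facts.

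- Spectral values of $T$ of modulus greater than $\|T\|_\chi$ are isolated in the spectrum [13].
- An $s$-Lipschitz real function of a standard Gaussian vector has variance at most $s^2$ (the Gaussian Poincaré inequality).

Section 2 uses extremal seminorms in the spirit of Rota–Strang and Barabanov. Section 3 uses Milman's random-subspace proof of Dvoretzky's theorem and a determinant argument of the kind used by Pietsch [14]. Section 4 is inspired by Golod's counting argument [6] and the block constructions of Lenagan and Smoktunowicz [10]. Section 5 adapts the methods of Schlumprecht [15] and Gowers–Maurey [7, 8], including Maurey–Rosenthal coding. The forms of these arguments that we need are proved below.

## 2. Bounded sets: proof of Theorem A

**Lemma 2.1.** *Suppose that $MB$ is covered by $N$ sets of diameter at most $\theta<1$, and that every finite subset of $M$ generates a bounded semigroup. Then $\|M^n\|=O(n^{N-1})$.*

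*Proof.* We use induction on $N$, for all Banach spaces at once. There is nothing to prove if $\|M\|\le1$. This includes the case $N=1$, since $0\in MB$. So assume that $\|M\|>1$, and let $U_1,\dots,U_N$ be the covering sets, which we may take nonempty.

*Step 1: an invariant seminorm.* For finite $F\subset M$, with $F^0=\{I\}$, put
$$
q_F(x)=\sup\{\|Wx\|:W\in F^n,\ n\ge0\},\qquad C_F=\sup_Bq_F<\infty,\qquad p_F=q_F/C_F.
$$
Let $p$ be the pointwise limit of $p_F$ along an ultrafilter containing all the sets $\{F:F\supset F_0\}$. Then $p$ is a seminorm, and
$$
p(Tx)\le p(x)\le\|x\|\qquad(T\in M).
$$

For all sufficiently large $F$ we have $C_F>1$. The identity
$$
q_F(x)=\max\{\|x\|,\max_{T\in F}q_F(Tx)\}
$$
then gives $\sup_{MB}p_F\ge1$. Since $p_F\le\|\cdot\|$, it follows that $p_F\ge1-\theta$ throughout one of the sets $U_i$. Passing to the limit and renumbering, we have $p\ge1-\theta$ on $U_N$.

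*Step 2: a subspace needing fewer covering sets.* Let $\widehat X$ be the ultrapower of $X$ along a free ultrafilter on $\mathbb N$, with $M$ acting coordinatewise. Put $\hat p([x_k])=\lim p(x_k)$. Let $\widehat U_i$ consist of the classes of sequences in $U_i$. These sets have diameter at most $\theta$ and cover $MB_{\widehat X}$.

The subspace $Y=\ker\hat p$ is closed, invariant and disjoint from $\widehat U_N$. So $MB_Y$ is covered by the sets $\widehat U_i\cap Y$ with $i<N$. By induction,
$$
\|M^n|_Y\|=O(n^{N-2}). \tag{2}
$$

*Step 3: the quotient.* Let $\delta_i=\inf_{U_i}p$, and let $\delta$ be the least positive $\delta_i$. Take a unit vector $x\in\widehat X$ and $T\in M$, and choose $i$ with $Tx\in\widehat U_i$.

If $\delta_i=0$, then $\widehat U_i$ meets $Y$, so $\operatorname{dist}(Tx,Y)\le\theta$. If $\delta_i>0$, then $\hat p(x)\ge\hat p(Tx)\ge\delta$. In both cases
$$
\operatorname{dist}(Tx,Y)\le\theta\|x\|+\delta^{-1}\|M\|\hat p(x).
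$$
By homogeneity this holds for all $x$. Replacing $x$ by $x+y$ and taking the infimum over $y\in Y$, we may replace $\|x\|$ by $\operatorname{dist}(x,Y)$. Since $\theta<1$ and $\hat p$ does not increase along orbits, iteration gives a constant $C>1$ such that $\operatorname{dist}(Wx,Y)<C$ for all products $W$ and all $x\in B_{\widehat X}$.

Now let $x_k=T_k\cdots T_1x_0$, with $\|x_0\|\le1$ and $T_i\in M$. Choose $y_k\in Y$ with $\|x_k-y_k\|\le C$ and $y_0=0$. The vectors $z_k=y_k-T_ky_{k-1}$ lie in $Y$ and have norm at most $C(1+\|M\|)$. Moreover,
$$
y_n=\sum_{k=1}^nT_n\cdots T_{k+1}z_k.
$$
By (2), $\|x_n\|=O(n^{N-1})$, uniformly in $x_0$ and the $T_i$. ∎

**Proof of Theorem A(i).** Let $t>\max\{r(M),\alpha(MB)\}$. For finite $F\subset M$ we have
$$
\rho_\chi(F)\le\max_{T\in F}\|T\|_\chi\le\alpha(MB).
$$
So $\rho(F)<t$ by (ST), and $t^{-1}F$ generates a bounded semigroup. Lemma 2.1 applied to $t^{-1}M$ gives $\rho(M)\le t$. Thus $\rho(M)\le\max\{r(M),\alpha(MB)\}$.

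Apply this to $M^n$, take $n$th roots, and take the infimum over $n$. This gives $\rho(M)\le\max\{r(M),\rho_\alpha(M)\}$. The reverse inequality follows from $r(M)\le\rho(M)$ and $\alpha(M^nB)\le2\|M^n\|$. ∎

**Proof of Theorem A(ii).** Suppose that, for some $N$ and $\varepsilon$, there is a counterexample $(X_L,M_L,\theta_L)$ for each $L$. Take limits along a free ultrafilter, and put
$$
\theta=\lim\theta_L,\qquad s=\lim\rho(M_L)\ge\theta+\varepsilon.
$$
On the ultraproduct of the $X_L$, let $M=\{[T_L]:T_L\in M_L\}$. The ultraproducts of the $N$ covering sets show that $\alpha(MB)\le\theta$. Also $\|M^n\|=\lim\|M_L^n\|\ge s^n$. Part (i) gives $r(M)\ge s$. Hence there are $k$ and $W=[W_L]$, with $W_L\in M_L^k$, such that
$$
\rho(W)>(s-\varepsilon)^k\ge\max\{\theta^k,\lim\rho(W_L)\}.
$$

Choose $\lambda\in\sigma(W)$ with $|\lambda|=\rho(W)$. Since $\|W\|_\chi\le\theta^k$, this point is isolated in $\sigma(W)$. Choose a closed disc $\Delta\subset\{|z|>(s-\varepsilon)^k\}$ centred at $\lambda$ whose boundary misses $\sigma(W)$.

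The operators $z-W$, for $z\in\partial\Delta$, are bounded below by some $2c>0$. Using a finite net of $\partial\Delta$, we see that for ultrafilter-almost all $L$, the operators $z-W_L$ are bounded below by $c$ for all $z\in\partial\Delta$. For almost all $L$ we also have $\Delta\cap\sigma(W_L)=\varnothing$. The maximum principle then gives $\|(\lambda-W_L)^{-1}\|\le1/c$. So $\lambda-W$ is invertible, a contradiction. ∎

## 3. Bernstein numbers: proof of Theorem B

Let $k\ge2$, and let $g=(g_1,\dots,g_k)$ be a standard Gaussian vector in the Euclidean space $\mathbb C^k=\mathbb R^{2k}$. Thus $\mathbb P(|g_1|\ge t)=e^{-t^2/2}$ and $1\le\mathbb E|g_1|\le2$. For a linear map $u:\mathbb C^k\to X$, put
$$
\ell(u)=\mathbb E\|ug\|,\qquad \Lambda(u)=\inf\{\ell(uv):v\in M_k(\mathbb C),\ |\det v|=1\}.
$$
If $u$ is not injective, then $\Lambda(u)=0$. If $u$ is injective, then $v\mapsto\ell(uv)$ is a norm on $M_k(\mathbb C)$, so the infimum is positive and attained.

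**Lemma 3.1.** *If $\ell(u)=\Lambda(u)=1$, then $\|u\|^2\le2/\log k$.*

*Proof.* After a unitary change of variables, $ug=g_1x+Z$, where $\|x\|=\|u\|=:s$ and $Z$ is symmetric and independent of $g_1$. The function $\phi(t)=\mathbb E\|tg_1x+Z\|$ is convex, and $\phi(1)=1$.

For $0<t<1$, use the matrix $v=t^{-1/k}\operatorname{diag}(t,1,\dots,1)$ in the definition of $\Lambda$. This gives
$$
t^{1/k}\le\phi(t)\le t+(1-t)\phi(0).
$$
Letting $t\uparrow1$, we obtain $\phi(0)\ge1-1/k$.

By Jensen's inequality and the symmetry of $Z$,
$$
\mathbb E_Z\|g_1x+Z\|\ge\max\{s|g_1|,\phi(0)\}.
$$
It follows first that $\phi(0)\le1$, and then that $1\ge\phi(0)+\mathbb P(s|g_1|\ge2)$. Hence $e^{-2/s^2}\le1/k$. ∎

**Lemma 3.2.** *Given $m$ and $0<\varepsilon\le1$, there is $k$ such that, for every operator $T$ on a Banach space $X$ and every linear $u:\mathbb C^k\to X$,*
$$
\Lambda(Tu)\le(b_m(T)+\varepsilon\|T\|)\Lambda(u).
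$$

*Proof.* Let $\eta=\varepsilon/6$, and let $\mathcal N$ be a finite $\eta$-net in the unit sphere of $\mathbb C^m$. Choose $k$ with $\log k>4|\mathcal N|/\eta^2$.

We may assume that $\|T\|=1$ and that $u$ is injective. Replacing $u$ by a multiple of a minimizer $uv$, we may also assume that $\ell(u)=\Lambda(u)=1$.

Let $\Gamma$ be a $k\times m$ matrix whose columns are independent copies of $g$. For each unit vector $z$, the vector $\Gamma z$ is distributed as $g$. By Lemma 3.1, both $\|u\Gamma z\|$ and $\|Tu\Gamma z\|$ have variance at most $2/\log k$. Chebyshev's inequality and a union bound give a value of $\Gamma$ such that
$$
\|u\Gamma z\|\le1+\eta,\qquad \|Tu\Gamma z\|\ge\ell(Tu)-\eta\qquad(z\in\mathcal N).
$$
Therefore $\|u\Gamma\|\le(1+\eta)/(1-\eta)\le1+3\eta\le2$, and $\|Tu\Gamma z\|\ge\ell(Tu)-3\eta$ for every unit vector $z$.

If this lower bound is positive, then $u\Gamma(\mathbb C^m)$ has dimension $m$, and so
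$$
\ell(Tu)-3\eta\le(1+3\eta)b_m(T).
$$
Otherwise this inequality is trivial. In either case $\Lambda(Tu)\le\ell(Tu)\le b_m(T)+6\eta$. ∎

**Proof of Theorem B(i).** We may assume that $\varepsilon\le1$. Take $k$ from Lemma 3.2, and let $W=T_n\cdots T_1$. Put $\Delta_0=1$ and
$$
\Delta_j=\sup\bigl\{|\det(f_i(Wx_l))_{i,l\le j}|:x_l\in B_X,\ f_i\in B_{X^*}\bigr\}.
$$

Suppose that one of these $j\times j$ matrices $D$ is invertible. The operator
$$
Fx=\sum_{i,l}(D^{-1})_{li}\,f_i(Wx)\,Wx_l
$$
has rank at most $j$. If we border $D$ using a further $x\in B_X$ and $f\in B_{X^*}$, the Schur complement formula shows that the new determinant is $\det D\cdot f((W-F)x)$. Taking suprema gives $\Delta_{j+1}\ge a_{j+1}(W)\Delta_j$. This also holds when $j=0$ or $\Delta_j=0$. Hence
$$
a_k(W)\le\Delta_k^{1/k}. \tag{3}
$$

Now let $D=(f_i(Wx_l))$ have size $k$, and put $uz=\sum z_lx_l$. Then $\Lambda(u)\le\ell(u)\le2k$. If $|\det v|=1$, the $i$th row of $Dv$ has Euclidean norm at most
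$$
\mathbb E|f_i(Wuvg)|\le\ell(Wuv).
$$
Hadamard's inequality and Lemma 3.2 now give
$$
|\det D|^{1/k}\le\Lambda(Wu)\le2k\prod_{i=1}^n(b_m(T_i)+\varepsilon\|T_i\|).
$$
Together with (3), this proves (i). ∎

**Proof of Theorem B(ii).** Since $\|W\|_f\le a_k(W)$, part (i) gives
$$
\rho_f(M)\le\sup_{T\in M}b_m(T)+\varepsilon\|M\|.
$$
The functions $b_m$ are $1$-Lipschitz, so they converge to $b$ uniformly on the precompact set $M$. Thus $\rho_f(M)\le\sup_{T\in M}b(T)$. Applying this to the powers of $M$ gives $\rho_f(M)\le\rho_b(M)$.

Conversely, $b(T)\le\operatorname{dist}(T,\mathcal{FS}(X))\le\|T\|_f$. So the three radii in (ii) coincide. The formula for $\rho(M)$ follows from (ST) and $\rho_\chi\le\rho_f\le\rho$. ∎

**Proof of the Corollary.** Expanding products from the left gives
$$
M^nB\subset P^nB+\sum_{j=1}^nP^{j-1}Q\bigl(\|M\|^{n-j}B\bigr).
$$
The last sum is a precompact set. Hence $\rho_\alpha(M)\le\rho_\alpha(P)=\rho_\chi(P)$, which is zero by Theorem B. Apply Theorem A. ∎

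## 4. A radical algebra with positive joint spectral radius

Let $H=\bigoplus_{n\ge0}H_n$ be the free unital algebra on $e_1,e_2$, graded by word length, and let $H_+=\bigoplus_{n\ge1}H_n$. Concatenation identifies $H_{kN}$ with $H_N^{\otimes k}$.

A *block map* is a linear surjection $\pi:H_N\to Q$, where $N\ge1$ and $\dim Q\ge2$. Put $\lambda=(\dim Q)^{1/N}>1$. For $n\ge1$, let $I_n(\pi)$ consist of those $x\in H_n$ for which
$$
\pi^{\otimes k}(uxv)=0\quad\text{whenever $u,v$ are words, possibly empty, with }|u|+n+|v|=kN.
$$
Then $I(\pi)=\bigoplus_{n\ge1}I_n(\pi)$ is a two-sided ideal. The dimensions $d_n=\dim H_n/I_n(\pi)$, with $d_0=1$, satisfy
$$
1\le d_n\le K\lambda^n,\qquad K=4^N\lambda^{2N}. \tag{4}
$$
The lower bound holds because $\pi^{\otimes k}\ne0$ for all $k$. For the upper bound, it is enough to test words with $|u|,|v|<N$. This gives at most $4^N$ linear maps, each of rank at most $\lambda^{n+2N}$.

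**Lemma 4.1.** *For every block map $\pi$ and integer $c\ge1$, there are a block map $\pi'$ with $I(\pi)\subset I(\pi')$ and an integer $m\ge1$ with the following property. For every $x\in H_+$, all homogeneous components of $x^{2m}$ of degree at most $2cm$ belong to $I(\pi')$.*

*Proof.* Write $G=H/I(\pi)=\bigoplus G_n$, and choose a homogeneous basis of its positive part $G_+$. For a given $m$, let $W_L\subset G_L$ be the span of the degree-$L$ components of all $x^m$ with $x\in G_+$.

Such a component is a $G_L$-valued polynomial in the commuting coordinates of $x$. So $\dim W_L$ is at most the number $P(m,L)$ of multisets of $m$ basis elements with total degree $L$. These numbers have the generating function
$$
\sum_{m,L}P(m,L)\,y^mz^L=\prod_{n\ge1}(1-yz^n)^{-d_n}.
$$
At $y=\lambda$ and $z=\lambda^{-1-1/(4c)}$, we have $yz^n\le\lambda^{-1/(4c)}<1$, and $\sum d_nyz^n<\infty$ by (4). So the product has a finite value $K'$, which does not depend on $m$. Consequently
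$$
\dim W_L\le K'\lambda^{L+L/(4c)-m}\le K'\lambda^{L-m/2}\qquad(L\le2cm).
$$

Let $m$ be a multiple of $N$, put $N'=2cm$, and let
$$
Z=\sum_{s+L+t=N'}\operatorname{span}(G_sW_LG_t)\subset G_{N'}.
$$
For large $m$,
$$
\dim Z\le(N'+1)^2K^2K'\lambda^{N'-m/2}\le\lambda^{N'}-2.
$$
The map $\pi^{\otimes N'/N}$ factors through $G_{N'}$, and its range has dimension $\lambda^{N'}$. Compose it with the quotient map by the image of $Z$. The result is a block map $\pi'$ on $H_{N'}$. Its tensor powers factor through tensor powers of $\pi$, so $I(\pi)\subset I(\pi')$.

A component of $x^{2m}$ of degree at most $N'$ is a sum of products $ww'$, where $w,w'$ are homogeneous components of $x^m$. Consider $uww'v$ of degree $kN'$, and cut its positions into $k$ blocks of length $N'$. At most one cut lies strictly inside the segment occupied by $ww'$. So one of $w,w'$ lies within a single block.

Expand the other factor into words. In every resulting term, the entry in that block represents an element of $Z$, and so is killed by $\pi'$. Hence $ww'\in I(\pi')$. ∎

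**Proposition 4.2.** *There is a Banach algebra $A$, generated by $e_1,e_2$, and there are integers $m_j\ge1$, such that $\rho(\{e_1,e_2\})=1$ and*
$$
\|x^{2m_j}\|\le \exp(-2^jm_j)\,\|x\|^{2m_j}\qquad(x\in A,\ j\ge1). \tag{5}
$$
*In particular, $A$ and its complex conjugate algebra $\overline A$ are radical. The algebra $A\widehat\otimes\overline A$ is not radical.*

*Proof.* Start from the identity map of $H_1$, and apply Lemma 4.1 successively with $c=4^j$, $j=1,2,\dots$. Let $I$ be the union of the resulting increasing ideals, and put $R=H_+/I=\bigoplus_{n\ge1}R_n$. Each $R_n$ is nonzero, by (4) and the finite dimension of $H_n$. By construction there are integers $m_j$ such that, with $L_j=4^jm_j$,
$$
x^{m_j}\text{ has no nonzero component of degree at most }L_j\qquad(x\in R). \tag{6}
$$

Give $H_n$ the $\ell^1$ norm in the basis of words, and give $R_n$ the quotient norm $|\cdot|$. Then $|xy|\le|x||y|$ for homogeneous $x,y$. The unit ball of $R_n$ is the absolutely convex hull of the images of the words of length $n$. So the largest norm of such an image is $1$.

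Define
$$
\varphi(n)=\sum_{j\ge1}2^{-j}\min\{n,L_j\}.
$$
Each summand is subadditive, and $\varphi(n)/n\to0$ by dominated convergence. The $j$th summand also gives
$$
\varphi(s+t)\le\varphi(s)+\varphi(t)-2^jm_j\qquad(s,t\ge L_j). \tag{7}
$$

Let $A$ be the completion of $R$ in the algebra norm $\|\sum x_n\|=\sum e^{\varphi(n)}|x_n|$. Then $\|\{e_1,e_2\}^n\|=e^{\varphi(n)}$, so $\rho(\{e_1,e_2\})=1$. Property (6) extends to $A$ by continuity. Applying (7) to the product $x^{m_j}\cdot x^{m_j}$ gives (5). Hence every element of $A$ is quasinilpotent.

For the last assertion, make the words orthonormal in $H_n$, and give $R_n$ the quotient Hilbert norm $|\cdot|_2\le|\cdot|$. The form $\sum_n\langle x_n,y_n\rangle$ defines a contractive functional $\beta$ on $A\widehat\otimes\overline A$. For $z=e_1\otimes\bar e_1+e_2\otimes\bar e_2$ we have
$$
\beta(z^n)=\sum_{w\text{ of length }n}|w|_2^2=\dim R_n\ge1.
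$$
So $z$ is not quasinilpotent. ∎

Let $A^1=\mathbb C1\oplus_1A$. We record that
$$
\kappa(t):=\sup\{\|(1-y)^{-1}\|:y\in A,\ \|y\|\le t\}<\infty\qquad(t>0). \tag{8}
$$
Indeed, (5) gives $n$ with $\|y^n\|\le1/2$ for all these $y$, and $(1-y)^{-1}=(1+y+\dots+y^{n-1})(1-y^n)^{-1}$.

## 5. Strictly singular operators: proof of Theorem C

By Proposition 4.2, it suffices to represent $A$ isometrically by strictly singular operators on a separable Banach space.

### The space

For $i\ge1$, let $V_i$ be the quotient of $A^1$ by the closed span of the components of degree greater than $i$. It is a finite-dimensional contractive left $A^1$-module. Let $X_0=\bigoplus V_i$ and $X_0'=\bigoplus V_i^*$ be the algebraic direct sums. The algebra $A^1$ acts diagonally on $X_0$, and we write $(fy)(x)=f(yx)$.

For an interval $E\subset\mathbb N$, write $Ex$ and $Ef$ for the restrictions to $E$. The *range* of a vector is the smallest interval containing its support. Vectors or functionals are *successive* if their ranges are disjoint and in increasing order. Fix bases of the spaces $V_i^*$, and call $f\in X_0'$ *rational* if its coordinates lie in $\mathbb Q+i\mathbb Q$.

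Put $\nu_0=2$ and, for $j\ge1$,
$$
\mu_j=2^{2^j},\qquad P_j=\nu_{j-1}^{\,2^{j+1}+1},\qquad \nu_j=\mu_j^2P_j.
$$
Consider the countable set of tuples $(j,f_1,\dots,f_l)$ with $j$ odd, $l\ge0$ and all $f_i$ rational. Choose an injection $\sigma$ from this set into the positive even integers such that $\mu_{\sigma(j,f_1,\dots,f_l)}\ge\nu_j^2$.

Let $D$ be the smallest absolutely convex subset of $X_0'$ with the following properties.

- **(D1)** It contains the unit ball of each $V_i^*$. It contains $Efy$ whenever $f\in D$, $E$ is an interval and $y\in B_{A^1}$.
- **(D2)** If $j$ is even, $d\le\nu_j$, and $f_1,\dots,f_d\in D$ are successive, then $\mu_j^{-1}\sum f_i\in D$. We call this a *$j$-functional*.
- **(D3)** Let $j$ be odd, and let $f_1,\dots,f_{\nu_j}$ be successive and rational, each $f_i$ being a $\sigma(j,f_1,\dots,f_{i-1})$-functional. Then $\mu_j^{-1}\sum f_i\in D$. We also call this a *$j$-functional*.

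Let $X$ be the completion of $X_0$ in the norm $\|x\|=\sup_{f\in D}|f(x)|$. Every component of a member of $D$ has norm at most one. Hence
$$
\|x\|_\infty:=\max_i\|x(i)\|\le\|x\|\le\sum_i\|x(i)\|=:\|x\|_{\ell^1}.
$$
Interval projections are contractive, so $(V_i)$ is a finite-dimensional decomposition of $X$.

The action of $A^1$ is contractive by (D1). For $y\in A$, the image under $y$ of the unit vector $1\in V_i$ has norm tending to $\|y\|_A$ as $i\to\infty$. So the representation of $A$ on $X$ is isometric. It remains to prove strict singularity.

For $x\in X_0$, define:

- $|x|_j=\sup|f(Eyx)|$, over $j$-functionals $f$, intervals $E$ and $y\in B_{A^1}$;
- $[x]_j=\max\{\|x\|_\infty,\sup_{h\ge j}|x|_h\}$;
- $\|x\|_{(n)}=\max\sum_s\|E_sx\|$, over families of at most $n$ disjoint intervals.

These seminorms do not increase under interval projections or under $B_{A^1}$. By minimality, $D$ is the absolutely convex hull of the unit balls of the $V_i^*$ and the functionals $Efy$, where $f$ is a $j$-functional for some $j$. Therefore
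$$
\|x\|=[x]_1,\qquad |x|_j\le\mu_j^{-1}\|x\|_{(\nu_j)}\le\mu_j^{-1}\|x\|_{\ell^1}. \tag{9}
$$

### An upper estimate

**Lemma 5.1.** *Let $j\ge2$, and let $J_1<\dots<J_{\nu_j}$ be intervals. Let $x=\sum x_i$, where $x_i$ is supported in $J_i$ and $\|x_i\|\le C$. Write $n(E)$ for the number of $J_i$ meeting $E$. Suppose that $\mu_j^{-2}\le\tau\le1$ and that*
$$
[Ex]_j\le C(1+\tau n(E))
$$
*for every interval $E$. Then $\|x\|\le\|x\|_{(\nu_{j-1})}\le3C\tau\nu_j$.*

*Proof.* By (9), every $z\in X_0$ satisfies either $\|z\|\le[z]_j$ or $\|z\|\le\frac12\|z\|_{(\nu_{j-1})}$.

Start with a sum attaining $\|x\|_{(\nu_{j-1})}$. Stop at the terms satisfying the first alternative, and subdivide the others using the second. After $2^{j+1}$ rounds we have at most $P_j$ disjoint intervals $E_s$, and
$$
\|x\|_{(\nu_{j-1})}\le\sum_s\max\{[E_sx]_j,\ \mu_j^{-2}\|E_sx\|\}\le C\sum_s(1+\tau n(E_s)).
$$
Here we used $\|E_sx\|\le Cn(E_s)$. The conclusion follows from $\sum_sn(E_s)\le\nu_j+P_j$ and $P_j\le\tau\nu_j$. ∎

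### Vectors associated with one weight

A *block subspace* is the linear span of an infinite sequence of successive nonzero vectors in $X_0$. The next lemma is where the radical property of $A$ is used, through (8).

**Lemma 5.2.** *For every $0<\varepsilon<1$ there is $0<\delta<1$ with the following property. For every even $j$ and every block subspace $Z$, there are $x\in Z$ and a rational $j$-functional $f$, supported in the range of $x$, such that*
$$
\|x\|\le12,\qquad |x|_h\le\frac{12}{\min\{\mu_h,\mu_j\}}\quad(h\ne j), \tag{10}
$$
$$
\operatorname{Re}f(x)\ge\delta,\qquad |f(yx)|\le\varepsilon\delta\quad(y\in B_A). \tag{11}
$$

*Proof. Step 1.* We show that, for each $N\ge2$, every block subspace contains a unit vector $z$ with $\|z\|_{(N)}\le4$.

Suppose that any $N$ successive vectors $w_s$ in the subspace satisfy $\|\sum w_s\|\le(N/2)\max\|w_s\|$. By iteration, a sum of $N^d$ successive unit vectors in the subspace has norm at most $(N/2)^d$. Choose an even $h$ with $\nu_{h-1}\ge N$, and put $d=2^{h+1}$. Then $N^d\le\nu_h$, so (D2) bounds the same norm below by $N^d/\mu_h>(N/2)^d$. This is a contradiction.

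So the subspace contains a unit vector $z=\sum_{s=1}^Nw_s$ with the $w_s$ successive and $\|w_s\|\le2/N$. A family of $N$ disjoint intervals meets the ranges of the $w_s$ at most $2N$ times in total. Hence $\|z\|_{(N)}\le4$.

*Step 2.* Apply Step 1 to tails of $Z$. We choose inductively successive unit vectors $z_1,\dots,z_{\nu_j}\in Z$ and integers $1=h_0<h_1<\cdots$ such that
$$
\|z_s\|_{(\nu_{h_{s-1}})}\le4,\qquad \|z_s\|_{\ell^1}\le2^{-s}\mu_{h_s}.
$$
By (9), $|z_s|_h\le4/\mu_h$ for $h\le h_{s-1}$, and $|z_s|_h\le2^{-s}$ for $h>h_s$. For a given $h$, at most one $s$ falls in neither case. So $z=\sum z_s$ satisfies
$$
|Ez|_h\le2+4n(E)/\mu_h, \tag{12}
$$
where $n(E)$ counts the ranges of the $z_s$ that meet $E$. Also $\|z\|_\infty\le1$.

Put $x=\mu_jz/\nu_j$. Lemma 5.1, with $C=4$ and $\tau=1/\mu_j$, gives $\|x\|_{(\nu_{j-1})}\le12$. By (9), this proves the norm bound in (10) and the cases $h<j$. For $h>j$, (12) gives
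$$
|x|_h\le2\mu_j/\nu_j+4\mu_j/\mu_h\le6/\mu_j.
$$

*Step 3.* Put $t=4/\varepsilon$ and $\delta=1/(2\kappa(t))$. By (8), $\|z_s-yz_s\|\ge2\delta$ for all $y\in tB_A$.

Let $E_s$ be the range of $z_s$. The Hahn–Banach theorem in the finite-dimensional space $E_sX_0$ gives a functional $g$ of norm at most one with $\operatorname{Re}g(z_s-yz_s)\ge2\delta$ for all these $y$. Equivalently,
$$
\operatorname{Re}g(z_s)\ge2\delta+t\sup_{y\in B_A}|g(yz_s)|.
$$
Scale $g$ down so that $\operatorname{Re}g(z_s)=2\delta$. Then $\sup_{y\in B_A}|g(yz_s)|\le2\delta/t=\varepsilon\delta/2$.

The members of $D$ supported in $E_s$ form an absolutely convex norming set for $E_sX_0$ with nonempty interior. Its rational points are therefore dense in the dual unit ball. So there is a rational $g_s\in D$, supported in $E_s$, with
$$
\operatorname{Re}g_s(z_s)\ge\delta,\qquad \sup_{y\in B_A}|g_s(yz_s)|\le\varepsilon\delta.
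$$
The $j$-functional $f=\mu_j^{-1}\sum g_s$ satisfies (11). ∎

### Strict singularity

Fix $y\in B_A$, a block subspace $Z$ and $0<\varepsilon<1$. We find a nonzero $x\in Z$ with $\|yx\|\le36\varepsilon\|x\|$.

Take $\delta$ from Lemma 5.2, and choose an odd $j\ge3$ with $\mu_j\ge1/(\varepsilon\delta)$. Apply that lemma to tails of $Z$ to choose pairs $(x_i,f_i)$, $1\le i\le\nu_j$, with the $x_i$ successive. For the $i$th pair, use the even index
$$
j_i=\sigma(j,f_1,\dots,f_{i-1}).
$$
Let $J_i$ be the range of $x_i$, and put $x=\sum x_i$. By (D3) and (11),
$$
\|x\|\ge\delta\nu_j/\mu_j. \tag{13}
$$

Put $\tau=\varepsilon\delta/\mu_j$, so that $\mu_j^{-2}\le\tau\le1$. We claim that, for every interval $E$,
$$
[Eyx]_j\le12(1+\tau n(E)). \tag{14}
$$

Clearly $\|Eyx\|_\infty\le12$. If $h>j$, then at most one $j_i$ equals $h$, and (10) gives $|x_i|_h\le12/\mu_j^2$ for all other $i$. So $|Eyx|_h\le12(1+\tau n(E))$.

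It remains to treat $h=j$. Since $B_{A^1}B_A\subset B_A$, it suffices to bound
$$
\mu_j^{-1}\sum_{l,i}|f_l'(E'y'x_i)|,
$$
where $E'\subset E$ is an interval, $y'\in B_A$, and $(f_l')$ is a sequence as in (D3). Put $j_l'=\sigma(j,f_1',\dots,f_{l-1}')$.

If $j_l'\ne j_i$, the corresponding term is at most $12/\nu_j^2$, by (10) and the choice of $\sigma$. These terms total at most $12$.

If $j_l'=j_i$, the injectivity of $\sigma$ gives $l=i$ and $f_s'=f_s$ for all $s<i$. So $f_i'=f_i$ for every such $i$ except possibly the largest. The term with the largest such $i$ is at most $12$. For each of the other such $i$, there are three possibilities.

- If $J_i\subset E'$, the term is at most $\varepsilon\delta$, by (11).
- If $J_i\cap E'=\varnothing$, the term is zero.
- Otherwise the term is at most $12$. This happens for at most two values of $i$.

Altogether, $|Eyx|_j\le\mu_j^{-1}(48+\varepsilon\delta\,n(E))$. This proves (14).

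Apply Lemma 5.1 to $yx=\sum yx_i$, and use (13):
$$
\|yx\|\le36\varepsilon\delta\nu_j/\mu_j\le36\varepsilon\|x\|.
$$
Thus $y$ is bounded below on no block subspace. By the usual gliding-hump argument, every infinite-dimensional subspace of $X$ contains an arbitrarily small perturbation of a normalized block sequence. An operator bounded below on such a subspace would therefore be bounded below on a block subspace. Hence $y$ is strictly singular.

Let $S,T$ be the images of $e_1,e_2$ in $\mathcal B(X)$. Since the representation is isometric, Proposition 4.2 gives the remaining assertions of Theorem C. ∎
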